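# Joint limits on sharp neutrino features from dark matter decay above 60 PeV

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several detectors now have large exposures to neutrinos above 20 PeV. Their combination has been held back, for dark matter, by the anisotropy of the Galactic signal. We show that this signal has a lower bound that requires only sky-averaged exposures, and we apply it to IceCube, Auger, Baikal-GVD and KM3NeT with an exact test that allows arbitrary backgrounds. Under three stated assumptions, the lifetime for decay into $\nu\bar\nu$ exceeds $1.0\times10^{29}$ s at 95% C.L. for masses from $6.4\times10^7$ to $5\times10^8$ GeV, and $6\times10^{28}$ s up to $2\times10^9$ GeV. To our knowledge these are the strongest neutrino limits at such masses. One formula extends them to any decay spectrum.

## 1 Introduction

Dark matter (DM) is known only through its gravity, and it need not be stable. If it decays into neutrinos, it may leave a line or a sharp edge in their spectrum, which astrophysical sources would not easily imitate. El Aisati, Gustafsson and Hambye searched for such features in two years of IceCube data [1]. Later IceCube searches reached lifetimes of $10^{28}$ s [2]. The compilation of Argüelles et al. peaks at $1.5\times10^{29}$ s for a mass of 1 PeV [3], and the Glashow resonance gives about $10^{29}$ s near 10 PeV for asymmetric DM [4].

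At higher masses, neutrino limits come from reinterpreting diffuse flux searches, generally one experiment at a time [3,5,6]. A recent study does so with the latest IceCube and Auger limits for a specific model [7]. Troitsky has combined the exposures of the available searches [8], but explicitly refrained from quoting a lifetime: the halo signal is anisotropic, and directional acceptances are not public in a uniform form.

We show here that those acceptances are not needed for a lower limit. The method is derived in Sec. 2. The limits are given in Sec. 3 and compared with earlier ones, and Sec. 4 summarises. All numbers follow by hand from published inputs.

## 2 Statistical analysis in brief

**Data.** We use three channels:

- A: the 12.6-year IceCube extremely-high-energy sample [9], together with Auger [10];
- B: the Baikal-GVD cascades [11];
- K: KM3NeT [12].

Auger and Baikal-GVD have no candidate in our range, and KM3NeT has one, KM3-230213A. IceCube has three events, with best-fit energies of at most about 13 PeV [9,11].

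Let $\mathcal E(E)$ be a channel's exposure in cm² s sr, integrated over the sky and averaged over flavours, and let $g=\mathcal E/E$. A flux $E^2\Phi=F$ per flavour, between $E_1=72$ PeV and $E_2=2.6$ EeV, yields $3FI$ events, where

$$I=\int_{E_1}^{E_2}g\,d\ln E .$$

Fluxes $F$ are in GeV cm⁻² s⁻¹ sr⁻¹ throughout. The value $F=5.8\times10^{-8}$ yields one event in KM3NeT [12] and about 70 in IceCube [9], so $I_{\rm IceCube}=4.0\times10^8$ cm² s sr/GeV. The joint fit in the published version of Ref. [9] expects 0.68, 0.3 and 0.01 events in IceCube, Auger and KM3NeT. Hence $I_A\simeq5.8\times10^8$. To allow for rounding in these inputs we adopt

$$I_A=5.6\times10^8\ {\rm cm^2\,s\,sr/GeV}. \tag{1}$$

Baikal-GVD quotes limits, corresponding to 2.3 events, on $E^{-1}$ spectra one decade wide. For centres $E_c=10^{7.5},10^8,10^{8.5},10^9$ GeV, they are $F_c=(1.6,\,2.5,\,4.3,\,7.6)\times10^{-8}$ per flavour [11]. Thus

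$$\int_{E_c/\sqrt{10}}^{\sqrt{10}E_c}\mathcal E_B\,d\ln E=\frac{2.3\,E_c}{3F_c}. \tag{2}$$

We make three assumptions, and quantify the cost of relaxing them in Sec. 3.

1. Above $E_{\rm th}=20$ PeV the counts are $(n_A,n_B,n_K)=(0,0,1)$. The global analysis of Ref. [13] treats the IceCube events in the same way.
2. The exposures are uniform in right ascension. In channel A, the exposure-weighted mean of $\sin\delta$, with $\delta$ the declination, is at most 0.1.
3. The exposures grow, but no faster than $E$. Precisely, $g_A$ is non-increasing on $[E_{\rm th},E_2]$, and $\mathcal E_A/\sqrt E$ is non-decreasing on $[E_1,1\text{ EeV}]$. Over the windows of Eq. (2), $g_B$ is non-increasing and $\mathcal E_B$ is non-decreasing.

Uniformity in right ascension results from years of running on a rotating Earth. Auger, at latitude $-35^\circ$, accepts zenith angles up to $95^\circ$, which gives $\langle\sin\delta\rangle\le0.05$ for an azimuthally symmetric response. At IceCube, neutrinos with $\delta>0$ must cross the Earth, and at these energies they survive only near the horizon.

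Assumption 3 reflects the slow growth of cross sections and lepton ranges. The four values of $F_c$ correspond to $\mathcal E_B\propto E^{0.5\text{–}0.6}$. Auger alone rises faster than $E$ near its threshold, but it is a small part of channel A there. The combined flux limit of Ref. [8] is strongest in its lowest energy window, as a decreasing $g$ implies.

**Signal.** A DM particle of mass $m$ and lifetime $\tau$ emits a spectrum $dN/dE$ of neutrinos plus antineutrinos, taken to arrive with equal flavour fractions. The halo intensity is $D(\mu)\,(dN/dE)/(4\pi m\tau)$. Here $\mu$ is the cosine of the angle to the Galactic centre, which lies at distance $R$, and

$$D(\mu)=\int_0^\infty\rho\Big(\sqrt{R^2+\ell^2-2R\ell\mu}\Big)\,d\ell .$$

Cosmological decays during $dt=da/(aH)$ add an isotropic intensity $\bar\rho\,c\,dt/(4\pi m\tau)$ per emitted neutrino. Here $\bar\rho$ is the present mean DM density, and the neutrino arrives with energy $aE$. Folding both terms with the exposure gives the expected signal

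$$s=\frac1\tau\int dE\,\frac Em\frac{dN}{dE}\,S(E),\qquad
S(E)=\frac1{4\pi}\left[g(E)\langle D\rangle+\bar\rho\,c\int_{E_{\rm th}/E}^1\frac{g(aE)\,da}{H(a)}\right], \tag{3}$$

for $E\ge E_{\rm th}$. The average $\langle D\rangle$ is weighted by the unknown angular acceptance at energy $E$. For a $\nu\bar\nu$ line, $s=S(m/2)/\tau$.

Since $g(aE)\ge g(E)$, we have $S\ge g\,(\langle D\rangle+X)/4\pi$, with

$$X(E)=\frac{\bar\rho\,c}{H_0}\int_{E_{\rm th}/E}^1\frac{a^{3/2}\,da}{\sqrt{0.315+0.685\,a^3}} . \tag{4}$$

The Planck parameters [14] give $\bar\rho c/H_0=1.735\times10^{22}$ GeV/cm². It remains to bound $\langle D\rangle$ and $g$ from below.

**Directions.** The anticentre column $D(-1)$ is the familiar lower bound on $\langle D\rangle$ [15]. The Earth's rotation allows a better one.

Write $\rho(r)=P(r^2)$, and suppose that $(-1)^kP^{(k)}\ge0$ for $k\le3$. The NFW profile has this property: $x^{-1}(1+x)^{-2}$ is completely monotone, and remains so under the substitution $x=\sqrt v$. Differentiating under the integral gives

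$$D^{(k)}(\mu)=\int_0^\infty(-2R\ell)^kP^{(k)}\,d\ell\ \ge0,\qquad D'(0)=R\rho(R).$$

By Taylor's formula,

$$\frac{D(\mu)-D(0)-\mu D'(0)}{\mu^2}=\int_0^1(1-t)\,D''(t\mu)\,dt .$$

The right side is non-negative. It is also non-decreasing in $\mu$, because $D'''\ge0$, so it is smallest at $\mu=-1$. Therefore

$$D(\mu)\ge D(0)+\mu D'(0)+\mu^2D_2,\qquad D_2=D(-1)-D(0)+D'(0)\ge0 . \tag{5}$$

The Galactic centre has declination $\delta_G=-29^\circ$. With $u=\sin\delta$ and right ascension $\alpha$,

$$\mu=u\sin\delta_G+\sqrt{1-u^2}\,\cos\delta_G\cos(\alpha-\alpha_G).$$

Averaging uniformly over $\alpha$ gives $\langle\mu\rangle=\langle u\rangle\sin\delta_G$ and

$$\langle\mu^2\rangle=\langle u^2\rangle\sin^2\delta_G+\tfrac12\big(1-\langle u^2\rangle\big)\cos^2\delta_G\ \ge\ \sin^2\delta_G ,$$

where the inequality holds because $\tan^2\delta_G<1/2$. For every acceptance in declination, Eq. (5) then yields

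$$\langle D\rangle\ge D(0)+D_2\sin^2\delta_G+D'(0)\,\langle u\rangle\sin\delta_G . \tag{6}$$

We take the NFW halo of Ref. [16], with $\rho_s=0.23$ GeV/cm³, $r_s=25$ kpc and $R=8.178$ kpc. Its local density is 0.4 GeV/cm³. With $x=R/r_s$,

$$D(0)=\frac{\rho_sr_s}{1-x^2}\left[\frac{{\rm arccosh}(1/x)}{\sqrt{1-x^2}}-1\right],\qquad
D(-1)=\rho_sr_s\left[\ln\frac{1+x}x-\frac1{1+x}\right].$$

In units of $10^{22}$ GeV/cm², $D(0)=1.761$, $D(-1)=1.148$, $D'(0)=1.007$ and $D_2=0.394$. Equation (6) becomes $\langle D\rangle\ge1.85-0.49\langle u\rangle$. Using $\langle u\rangle\le0.1$ for A, and only $\langle u\rangle\le1$ for B,

$$\langle D\rangle_A\ge1.80,\qquad\langle D\rangle_B\ge1.36 . \tag{7}$$

The second bound is within 2% of the best possible one, since a detector viewing only the north celestial pole sees 1.39. For comparison, the sky average is 2.22.

**Energies.** Fix $E_0\in[E_1,1\text{ EeV}]$. By assumption 3, $g_A(E)\le g_A(E_0)\sqrt{E_0/E}$ on $[E_1,E_0]$, and $g_A(E)\le g_A(E_0)$ on $[E_0,E_2]$. Integrating over $\ln E$,

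$$g_A(E_0)\ge\frac{I_A}{\Lambda(E_0)},\qquad\Lambda(E_0)=2\left(\sqrt{E_0/E_1}-1\right)+\ln\frac{E_2}{E_0}. \tag{8}$$

For $E_{\rm th}\le E_0<E_1$, the same bound holds with $\Lambda=\Lambda(E_1)$. The function $\Lambda$ is non-decreasing.

Likewise $\mathcal E_B(E)\le\mathcal E_B(E_c)\max(1,E/E_c)$. Inserting this in Eq. (2) gives

$$g_B(E_c)\ge\frac{2.3}{3F_c\,(\ln\sqrt{10}+\sqrt{10}-1)}\ge\frac{0.231}{F_c}. \tag{9}$$

**Test.** Each count $n_i$ is Poisson distributed with mean $s_i+b_i$. We leave the backgrounds $b_i\ge0$ entirely free, as in background-agnostic searches [17]. They may include cosmogenic neutrinos, or a transient seen by one detector. Minus the logarithm of the profile likelihood ratio is

$$T=\sum_it_i,\qquad t_i=\begin{cases}s_i-n_i-n_i\ln(s_i/n_i),&n_i<s_i,\\0,&n_i\ge s_i,\end{cases} \tag{10}$$

with $t_i=s_i$ when $n_i=0$. There are too few events for Wilks' theorem, so we compute the $p$-value exactly.

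KM3NeT has the smallest exposure. Its mean $g$ over $[E_1,E_2]$ is $0.016\times10^8$ cm² s sr/GeV, below all the entries for B in Table 1. We therefore take $s_K<\min(s_A,s_B,1)$. (At $s_K\ge1$, channel A would expect about a hundred events.) The observed statistic is then $T_{\rm obs}=s_A+s_B$.

Every outcome with $n_A=n_B=0$ has $T\ge T_{\rm obs}$. Suppose instead that $n_j\ge1$ for $j=A$ or $B$. If $s_j\le1$, then $t_j=0$. If $s_j>1$, then $t_j\le s_j-1-\ln s_j$, because $t_j$ does not increase with $n_j$. In both cases $t_j\le s_j-\min(s_j,1)$. Since $t_i\le s_i$ in the other channels,

$$T\le s_A+s_B+s_K-\min(s_j,1)<T_{\rm obs}.$$

Thus $T\ge T_{\rm obs}$ exactly when A and B are empty. For all backgrounds,

$$p\le e^{-(s_A+s_B)}. \tag{11}$$

Signals with $s_A+s_B>2.996$ are excluded at 95% C.L., and those above 2.303 at 90% C.L. If $s_K$ exceeded $s_B$ at some mass, the same argument would give $p\le e^{-s_A}$, a loss of at most 7%.

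The KM3NeT event is included in this test but does not weaken the limit. Pooling all counts would instead raise the 95% threshold to 4.74, and cancel the gain from combining experiments.

## 3 Results

Equations (3), (4) and (7) give, with columns in units of $10^{22}$ GeV/cm²,

$$S\equiv S_A+S_B\ \ge\ \frac{g_A\,(1.80+X)+g_B\,(1.36+X)}{4\pi}.$$

Table 1 evaluates this using Eqs. (8) and (9).

| $m$ [GeV] | $\Lambda$ | $g_A$ | $g_B$ | $X$ | $S$ | $\tau$ (95%) | $\tau$ (90%) |
|---|---|---|---|---|---|---|---|
| $6.3\times10^7$ | 3.59 | 1.56 | 0.144 | 0.56 | 3.14 | 1.04 | 1.36 |
| $2\times10^8$ | 3.62 | 1.54 | 0.092 | 0.89 | 3.46 | 1.15 | 1.50 |
| $6.3\times10^8$ | 4.30 | 1.30 | 0.053 | 0.91 | 2.89 | 0.96 | 1.25 |
| $2\times10^9$ | 6.41 | 0.87 | 0.030 | 0.91 | 1.93 | 0.64 | 0.83 |

*Table 1: Lower bounds for a $\nu\bar\nu$ line at $E=m/2$. Units are $10^8$ cm² s sr/GeV for $g$, $10^{22}$ GeV/cm² for $X$, and $10^{29}$ s for $S$ and $\tau$.*

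On any energy interval, $g$ may be bounded at the upper end and $X$ at the lower end. In the units of the table, this gives:

- from 32 to 100 PeV, $(g_A,g_B,X)\ge(1.54,\,0.092,\,0.56)$, so $S>3.0$;
- from 100 to 250 PeV, $(g_A,g_B,X)\ge(1.37,\,0.053,\,0.89)$, so $S>3.0$;
- from 250 PeV to 1 EeV, $(g_A,g_B,X)\ge(0.87,\,0.030,\,0.89)$, so $S>1.9$.

Equations (3) and (11) now give our main result. **For any DM mass and any decay spectrum,**

$$\boxed{\ \tau>(1.0\,f_1+0.6\,f_2)\times10^{29}\ {\rm s}\quad\text{at 95\% C.L.}\ } \tag{12}$$

Here $f_1$ and $f_2$ are the fractions of the DM mass emitted as neutrinos between 32 and 250 PeV, and between 250 PeV and 1 EeV. A $\nu\bar\nu$ line in either interval has the corresponding $f$ equal to one.

The other features of Ref. [1] follow at once. One neutrino per decay with $dN/dE\propto E^n$ up to $m/2$ has, for 64 PeV $\le m\le500$ PeV,

$$f_1=\frac{n+1}{2(n+2)}\left[1-\left(\frac{64\ {\rm PeV}}m\right)^{n+2}\right].$$

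At $m=500$ PeV, the limits per emitted neutrino are $2.4$, $3.3$ and $3.9\times10^{28}$ s for a box ($n=0$), for $n=1$ and for $n=3$. Electroweak showers [18] are covered by using the showered spectrum in $f_1$ and $f_2$.

The assumptions can be relaxed at a known cost.

- **Event energies.** A track may come from a neutrino well above its best-fit energy. Counting all three IceCube events and the KM3NeT event as signal raises the 95% threshold to 9.15, and divides the limits by 3.1.
- **Declinations.** Dropping the condition on $\langle\sin\delta\rangle$ lowers the limits by at most 19%.
- **Slopes.** We have not checked assumption 3 against the released effective-area files. If the inequalities leading to Eqs. (8) and (9) hold only within a factor $1+\eta$, the bounds on $g$ fall by that factor. With no slope condition at all, Eqs. (1) and (7) still bound the 95% limit, averaged in $\ln m$ over $2E_1\le m\le2E_2$, by $7\times10^{28}$ s.
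- **Normalisation.** The joint fit of Ref. [11], $F=7.2\times10^{-10}$ for one event, implies a smaller total $I=4.6\times10^8$. We have not traced this difference from Ref. [9]. Adopting it would multiply the limits by about 0.8. Exposure and halo uncertainties are not included in the confidence levels.
- **Flavour.** Any source composition leaves at least a fraction $P_{\min}$ in each flavour at Earth, where $P_{\min}$ is the smallest averaged oscillation probability. The limits are then multiplied by no less than $3P_{\min}\approx0.5$.

Earlier limits at these masses are published as curves, so we compare by recomputing the customary recast for our halo. It treats the halo flux as isotropic, and converts a decade-wide all-flavour limit $Q$ into

$$\tau=\frac{D_{\rm sky}}{4\pi Q\ln10},$$

where $D_{\rm sky}$ is the sky-averaged column. The nine-year IceCube limit [19], the best one available to Refs. [3,6], is $Q\simeq2\times10^{-8}$ in this range. It gives $3.8\times10^{28}$ s at 90% C.L. Table 1 is higher by a factor of 2 to 4, or of 1.5 to 3 if the redshifted flux is added to the recast.

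We have not seen this recast published for lines with today's flux limits. It would give $7.7\times10^{28}$ s at $m=2\times10^9$ GeV from the 12.6-year IceCube limit, $Q\simeq10^{-8}$ [9]. It would give $1.26\times10^{29}$ s at $m=6.3\times10^7$ GeV from the best combined limit, $Q=6.1\times10^{-9}$ [8]. Both Galactic estimates lie just below Table 1, and would lie somewhat above it with the redshifted flux added. Neither is a bound, since both ignore the anisotropy and the variation of the exposure across the window.

With the method held fixed, our combination is 1.4 to 1.5 times stronger than IceCube alone. The remaining gain over the published limits comes from newer data.

Gamma rays provide a second comparison. If a fraction $f_\gamma$ of the mass goes into photons, each decay yields at most $f_\gamma m/E_\gamma$ photons above $E_\gamma$. An integral limit $\Phi_\gamma$ therefore cannot reach beyond $\tau\simeq f_\gamma D_{\rm sky}/(4\pi E_\gamma\Phi_\gamma)$. Auger's limit of 2.72 km⁻² sr⁻¹ yr⁻¹ above 200 PeV [20] gives roughly $f_\gamma\times10^{30}$ s. Per unit of emitted energy, neutrinos are thus within a factor of about ten of this search.

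Photons remain the better probe of decay into $\gamma\nu$. For $\nu\bar\nu$ they arise only from electroweak radiation, and $f_\gamma$ is at most a few per cent [3]. We have not compared numerically with the full gamma-ray curves for that case [3,21], which dominate at masses above our range. Our claim of improvement concerns limits from neutrino data.

## 4 Summary

The halo signal in a detector rotating with the Earth obeys the lower bound (6), which removes the need for directional acceptances noted in Ref. [8]. An exact test with free backgrounds then lets four experiments be combined without loss from KM3-230213A. Under the assumptions of Sec. 2, this gives Eq. (12) for every decay spectrum, and line limits reaching $1.15\times10^{29}$ s at 95% C.L. and $1.5\times10^{29}$ s at 90% C.L. The improvement covers masses from about $6\times10^7$ to $2\times10^9$ GeV. Limits at TeV and PeV masses are unchanged.
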